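\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\title[Prescribed mean curvature from partial data]{Recovering the Prescribed Mean Curvature from Partial Data in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

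\begin{document}

\begin{abstract}
We show that the source $H$ in the prescribed mean curvature equation
\[
\nabla\cdot\left[\frac{\nabla u}{(1+\abs{\nabla u}^2)^{1/2}}\right]=H(x)
\]
is determined, in every dimension $n\ge2$, by the Dirichlet-to-Neumann map on an arbitrary open subset of the boundary. Nothing is assumed about $H$ on the boundary. The same method applies to $\nabla\cdot[(\nabla L)(\nabla u)]=H$ for any real analytic $L$ with positive definite Hessian, and shows that full boundary data determine the source exactly when the equation is not linear.

The proofs remove the diffeomorphism gauge of the linearized problem by varying the background solution. They start from uniqueness in the linear anisotropic Calder\'on problem, which for $n\ge3$ we quote from a recent preprint. For small mean curvature and full data we give a second proof, valid in all dimensions, that uses no result on the Calder\'on problem.
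\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary. The graph of a function $u$ on $\Om$ has mean curvature $H$ when
\begin{equation}\label{PMC}
\nabla\cdot\left[\frac{\nabla u}{(1+\abs{\nabla u}^2)^{1/2}}\right]=H(x).
\end{equation}
We want to find $H$ from measurements made on a nonempty open set $\Gamma\subset\p\Om$, which may be arbitrarily small.

Fix a solution $u_0\in C^\infty(\ol\Om)$ and $\alpha\in(0,1)$, and let
\[
\cN=\{f\in C_c^\infty(\Gamma):\norm{f}_{C^{2,\alpha}(\p\Om)}<\delta\}.
\]
If $\delta>0$ is small, then for each $f\in\cN$ there is exactly one solution $u_f$ with boundary value $u_0|_{\p\Om}+f$, see Proposition \ref{well_posed}. The \emph{partial Dirichlet-to-Neumann map} (DN map) is
\[
\Lambda_H^\Gamma:\cN\to C^\infty(\Gamma),\qquad f\mapsto\p_\nu u_f|_\Gamma,
\]
where $\nu$ is the exterior unit normal.
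\begin{center}
\textbf{Inverse problem:} Does $\Lambda_H^\Gamma$ determine $H$ when nothing is known about $H$ in advance?
\end{center}
Our main result is that it does. Objects that belong to a second source carry a tilde.

\begin{thm}\label{main_thm}
Let $n\ge2$ and let $\Gamma\subset\p\Om$ be nonempty and open. Let $u_0,\tilde u_0\in C^\infty(\ol\Om)$ solve \eqref{PMC} with sources $H,\tilde H\in C^\infty(\ol\Om)$. If
\begin{equation}\label{data}
u_0=\tilde u_0\text{ on }\Gamma\quad\text{and}\quad\Lambda_H^\Gamma f=\Lambda_{\tilde H}^\Gamma f\text{ for all }f\in\cN,
\end{equation}
then $u_0=\tilde u_0$ and $H=\tilde H$ in $\Om$.
\end{thm}

Liimatainen and Nurminen \cite{LN25} proved this under three further assumptions: $n=2$, $\Gamma=\p\Om$, and $H=\tilde H$ to high order on $\p\Om$. In Theorem \ref{main_thm} even the Dirichlet value of the background solution is unknown outside $\Gamma$.

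We obtain Theorem \ref{main_thm} from a result on the equations
\begin{equation}\label{general}
\nabla\cdot F(\nabla u)=H(x),\qquad F=\nabla L,
\end{equation}
where $L:\R^n\to\R$ is a known real analytic function whose Hessian $A(p)=\nabla^2L(p)$ is positive definite for every $p$. Equation \eqref{PMC} is the case $L(p)=(1+\abs p^2)^{1/2}$, and the DN map of \eqref{general} is defined in the same way. Consider the linear subspaces
\[
V=\{\xi\in\R^n:(\xi\cdot\nabla_p)A\equiv0\}\ \subset\ W=\{\xi\in\R^n:\xi\cdot\nabla_p\det A\equiv0\}.
\]

\begin{thm}\label{general_thm}
Let $u_0,\tilde u_0\in C^\infty(\ol\Om)$ solve \eqref{general} with sources $H,\tilde H$, and put $\psi=u_0-\tilde u_0$.
\begin{enumerate}
\item[(a)] Let $n\ge3$. Then \eqref{data} holds if and only if $\psi$ and $\nabla\psi$ vanish on $\Gamma$ and $\nabla\psi(x)\in V$ for all $x\in\Om$.
\item[(b)] Let $n=2$. Assume either that $W=\{0\}$, or that $\Gamma=\p\Om$ and $L$ is not a quadratic polynomial. Then \eqref{data} holds if and only if $\psi=0$.
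\end{enumerate}
\end{thm}

\begin{cor}\label{dichotomy}
In each of the following settings, \eqref{data} implies $H=\tilde H$ for all pairs $u_0,\tilde u_0$ if and only if $L$ is not a quadratic polynomial:
\begin{enumerate}
\item[(i)] $n\ge2$ and $\Gamma=\p\Om$;
\item[(ii)] $n\ge2$, $\Gamma$ is arbitrary, and $L(p)$ depends only on $\abs p$;
\item[(iii)] $n\ge3$, $\Gamma$ is arbitrary, and $u_0=\tilde u_0$ on all of $\p\Om$.
\end{enumerate}
\end{cor}

We have not decided whether (iii) also holds for $n=2$. The only case left open there is $\dim W=1$, which does not occur for \eqref{PMC}.

These results use one theorem from linear inverse problems, stated below as Theorem \ref{linear_thm}. For $n=2$ it is a published result of Imanuvilov, Uhlmann and Yamamoto \cite{IUY12}. For $n\ge3$ it is the main theorem of the recent preprint \cite{OAI26}, so the statements above for $n\ge3$ depend on that preprint. We therefore also prove the following case by an independent argument.

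\begin{thm}\label{small_thm}
Let $n\ge2$ and $\Gamma=\p\Om$. There are $k=k(n)$ and $\eps_0=\eps_0(\Om)>0$ with the following property. Suppose that, for both $H$ and $\tilde H$, equation \eqref{PMC} has a solution in $C^\infty(\ol\Om)$ for every smooth boundary value. If $\norm H_{C^k(\ol\Om)}<\eps_0$ and \eqref{data} holds, then $H=\tilde H$.
\end{thm}

The solvability assumption holds, for example, if $\p\Om$ has positive mean curvature and the sources are small in $C^1(\ol\Om)$, see \cite[Theorem 16.10]{GT01}.

\subsection{Motivation}

The source of a linear equation cannot be found from boundary data. Adding a fixed $\psi\in C_c^\infty(\Om)$ to every solution changes the source and leaves all Cauchy data as they were. One would like to know which nonlinearities destroy this symmetry. In \cite{LN25}, equation \eqref{PMC} was studied as a first example of the quasilinear equations $\nabla\cdot(a(\nabla u)\nabla u)=H$. Corollary \ref{dichotomy} answers the question for analytic variational equations: with full data, every nonlinearity does.

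Partial data are also natural for \eqref{PMC} itself. If the graph is a membrane under an unknown pressure $H$, then Theorem \ref{main_thm} says that it is enough to move a short piece of its rim and to record the slope along that piece.

\subsection{Earlier works}

Linearization of a nonlinear DN map goes back to Isakov \cite{Isa93}. Higher order linearization was developed in \cite{KLU18,FO20,LLLS21}, and inverse problems for minimal surfaces were studied in \cite{ABN20,CLT24}, among other works. That a nonlinearity can remove the gauge of an inverse source problem was shown for semilinear equations in \cite{LL24}.

The work closest to ours is \cite{LN25}. There the second linearization at one background solution is analyzed with complex geometrical optics solutions. Later results concern another quasilinear equation \cite{LJ26} and, in the plane, the Monge--Amp\`ere equation \cite{LL25}, fully nonlinear equations \cite{LLW26} and the prescribed Gaussian curvature equation \cite{Lin26a}. C\^arstea and Ghosh \cite{CG26} recovered the Monge--Amp\`ere source in all dimensions from large boundary values; see also \cite{Lin26b,UZ26}. We know of no earlier uniqueness result for the source in \eqref{PMC} with $n\ge3$ or with partial data.

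Several ideas below are borrowed. The reduction to an anisotropic conductivity equation is the first step of \cite{LN25}. Sun and Uhlmann \cite{SU97}, working with conductivities $A(x,u)$, introduced the strategy of proving that the gauge diffeomorphism does not depend on the background; gradient dependent equations in the plane were treated in \cite{HS02}. Describing points and coordinates by values of solutions is the Poisson embedding of \cite{LLS20}, and the duality argument in Lemma \ref{jets} is that of Malgrange \cite{Mal56}, used also in \cite{OAI26}. The proof of Theorem \ref{small_thm} uses large boundary values, as \cite{CG26} does. It averages a one-sided inequality, as is done in magnetic boundary rigidity \cite{DPSU07}, and inverts a perturbed Radon transform in the manner of \cite{Bey84}.

\subsection{Method of proof}

We linearize at every $u_f$, $f\in\cN$. The linear theory gives diffeomorphisms $\phi_f$ that carry the conductivity $A(\nabla u_f)$ to $A(\nabla\tilde u_f)$ (Section \ref{sec_first}), and these depend smoothly on $f$ (Section \ref{sec_boundary}). The task is to show that $\phi_f=\Id$.

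For $n\ge3$ we differentiate once more in $f$. A pointwise computation then shows that $\phi_f=\phi$ does not depend on $f$, so that $\phi$ gives a symmetry of the Lagrangian $L$. It follows that the columns of $(D\phi)^{-1}-I$ solve a \emph{linear} elliptic equation with constant coefficients, and this forces them to vanish (Section \ref{sec_second}).

For $n=2$ that computation fails, but the determinant of the conductivity is now invariant. We show that
\[
(x,\nabla u_f(x))\mapsto\big(\phi_f(x),(\nabla\tilde u_f)(\phi_f(x))\big)
\]
defines a canonical transformation that preserves the Hamiltonian $\det A(p)$. Equality of the two solutions therefore travels from $\Gamma$ along the trajectories of this Hamiltonian, which are straight lines (Section \ref{sec_plane}).

Theorem \ref{main_thm} and Corollary \ref{dichotomy} are deduced in Section \ref{sec_conclusion}, and Theorem \ref{small_thm} is proved in Section \ref{sec_large}.

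\section{First linearization}\label{sec_first}

We work with equation \eqref{general}. We write $(D\phi)_{ij}=\p_j\phi^i$ and $(a\otimes b)_{ij}=a_ib_j$, and the dot product on $\C^n$ is bilinear. A quantity that depends on $f$ and $x$ is called \emph{smooth} if it is smooth in $(t,x)$ along every finite dimensional family $f+\sum_jt_jh_j$. By \emph{unique continuation} we mean the following classical fact. A solution of a scalar second order elliptic equation with smooth real coefficients on a connected open set is zero if it vanishes on a nonempty open subset, or has zero Cauchy data on an open piece of smooth boundary.

\begin{prop}\label{well_posed}
Let $u_0\in C^\infty(\ol\Om)$ solve \eqref{general}. For $f\in C^\infty(\p\Om)$ there is at most one solution $u_f\in C^\infty(\ol\Om)$ with boundary value $u_0|_{\p\Om}+f$. The set of $f$ for which it exists is open in the $C^{2,\alpha}$ norm. On this set $u_f(x)$ is smooth up to the boundary, and $t\mapsto u_{f+th}\in C^{2,\alpha}(\ol\Om)$ is real analytic.
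\end{prop}

\begin{proof}
The difference $w$ of two solutions $u,u'$ with the same source satisfies
\begin{equation}\label{difference}
\nabla\cdot(\ol A\nabla w)=0,\qquad\ol A=\int_0^1A(s\nabla u+(1-s)\nabla u')\,ds>0,
\end{equation}
which gives uniqueness. For each $j\ge0$, the map $u\mapsto(\nabla\cdot F(\nabla u),u|_{\p\Om})$ is real analytic from $C^{j+2,\alpha}(\ol\Om)$ to $C^{j,\alpha}(\ol\Om)\times C^{j+2,\alpha}(\p\Om)$. Its derivative $v\mapsto(\nabla\cdot(A(\nabla u)\nabla v),v|_{\p\Om})$ is an isomorphism by Schauder theory \cite[Chapter 6]{GT01}. The remaining claims follow from the analytic inverse function theorem and elliptic regularity.
\end{proof}

By analyticity along the segments $t\mapsto tf$, equality of the DN maps on any $C^\infty$ neighborhood of zero implies their equality on all of $\cN$.

For $f\in\cN$ and $h\in C_c^\infty(\Gamma)$, put $A_f=A(\nabla u_f)$ and $v_{f,h}=\p_tu_{f+th}|_{t=0}$. Then
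\begin{equation}\label{first_lin}
\nabla\cdot(A_f\nabla v_{f,h})=0\text{ in }\Om,\qquad v_{f,h}=h\text{ on }\p\Om.
\end{equation}
We use the following theorem on such equations.

\begin{thm}[{\cite[Theorem 1.2]{IUY12}} for $n=2$, {\cite[Theorem 1.1 and Corollary 1.2]{OAI26}} for $n\ge3$]\label{linear_thm}
Let $\sigma,\tilde\sigma$ be smooth symmetric positive definite matrix fields on $\ol\Om$, and let $\Gamma\subset\p\Om$ be nonempty and open. Suppose that for every $h\in C_c^\infty(\Gamma)$ the solutions of $\nabla\cdot(\sigma\nabla v)=0$ and $\nabla\cdot(\tilde\sigma\nabla\tilde v)=0$ with boundary value $h$ satisfy $\nu\cdot\sigma\nabla v=\nu\cdot\tilde\sigma\nabla\tilde v$ on $\Gamma$. Then there is a $C^2$ diffeomorphism $\phi:\ol\Om\to\ol\Om$ with $\phi|_\Gamma=\Id$ and
\[
\abs{\det D\phi}\,\tilde\sigma\circ\phi=D\phi\,\sigma\,D\phi^T.
\]
\end{thm}

The result in \cite{OAI26} is phrased for the Dirichlet energy forms of Riemannian metrics. It takes the form above for $g=(\det\sigma)^{1/(n-2)}\sigma^{-1}$, since then $(\det g)^{1/2}g^{-1}=\sigma$.

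From now on we assume \eqref{data}. The Cauchy data determine the full gradient on $\Gamma$, so \eqref{data} and its derivative in $f$ give
\begin{equation}\label{gradients}
\nabla u_f=\nabla\tilde u_f\quad\text{and}\quad\nabla v_{f,h}=\nabla\tilde v_{f,h}\quad\text{on }\Gamma.
\end{equation}
Thus $A_f=\tilde A_f$ on $\Gamma$, and the conormal derivatives of $v_{f,h}$ and $\tilde v_{f,h}$ agree there. For each $f\in\cN$, Theorem \ref{linear_thm} gives a diffeomorphism $\phi_f$ with $\phi_f|_\Gamma=\Id$ and
\begin{equation}\label{gauge}
\abs{\det D\phi_f}\,\tilde A_f\circ\phi_f=D\phi_f\,A_f\,D\phi_f^T.
\end{equation}
By a change of variables, $\tilde v_{f,h}\circ\phi_f$ solves the equation in \eqref{first_lin}. Its boundary value is $h$, because $\phi_f$ fixes $\Gamma$ and maps $\p\Om\setminus\Gamma$ to itself. Hence
\begin{equation}\label{solutions}
v_{f,h}=\tilde v_{f,h}\circ\phi_f\quad\text{for all }f\in\cN,\ h\in C_c^\infty(\Gamma).
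\end{equation}

\begin{rmk}
The linearization at $f=0$ alone does not determine the source in \eqref{PMC}. Let $0\ne u_0\in C_c^\infty(\Om)$ and $\tilde u_0=-u_0$. Then $\tilde H=-H\ne H$, while $A_0=\tilde A_0$. So the full DN maps and their first derivatives agree at $f=0$.
\end{rmk}

The next lemma provides enough linearized solutions. It holds equally for $\tilde v_{f,h}$.

\begin{lem}\label{jets}
Fix $f\in\cN$ and write $v_h=v_{f,h}$, where $h$ ranges over $C_c^\infty(\Gamma)$. The functions $v_h$ separate the points of $\Om$, and their gradients span $\R^n$ at each $x_0\in\Om$. If $S$ is a real symmetric matrix with $\tr(A_f(x_0)S)=0$, there is $h$ with $\nabla v_h(x_0)=0$ and $\nabla^2v_h(x_0)=S$.
\end{lem}

\begin{proof}
Let $\mathcal A=\nabla\cdot A_f\nabla$. Let $\mu$ be a distribution supported in a finite set $E\subset\Om$ that annihilates every $v_h$. The solution of $\mathcal Aw=\mu$, $w|_{\p\Om}=0$, is smooth on $\ol\Om\setminus E$, and Green's formula gives
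\[
0=\langle\mu,v_h\rangle=\int_{\p\Om}h\,\nu\cdot A_f\nabla w\,dS.
\]
So $w$ has zero Cauchy data on $\Gamma$. As $\Om\setminus E$ is connected, $w$ is supported in $E$, and is a finite sum of derivatives of point masses. If $w$ is nonzero and has order $j$ at a point of $E$, then $\mathcal Aw$ has order exactly $j+2$ there.

It follows that $\mu=0$ if $\mu$ has order at most one, which proves the first two claims. If $E=\{x_0\}$ and $\mu$ has order at most two, then $\mu$ is a multiple of $\mathcal A\delta_{x_0}$. Therefore the second order jets of the $v_h$ at $x_0$ fill the hyperplane $\mathcal Av(x_0)=0$, which proves the last claim.
\end{proof}

\section{Boundary information}\label{sec_boundary}

We need control of $\phi_f$ up to $\Gamma$. It comes from the linearized solutions and requires no knowledge of the sources there.

\begin{lem}\label{coordinates}
Fix $f\in\cN$ and $x\in\Om\cup\Gamma$.
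\begin{enumerate}
\item[(i)] If $y\in\ol\Om$ and $v_{f,h}(x)=v_{f,h}(y)$ for all $h\in C_c^\infty(\Gamma)$, then $x=y$.
\item[(ii)] The vectors $\nabla v_{f,h}(x)$, $h\in C_c^\infty(\Gamma)$, span $\R^n$.
\end{enumerate}
The same holds for $\tilde v_{f,h}$.
\end{lem}

\begin{proof}
Interior points are covered by Lemma \ref{jets}. If exactly one of $x,y$ lies on $\p\Om$, take a nonzero $h\ge0$ that vanishes at that point. Then $v_{f,h}>0$ at the other point by the strong maximum principle. If $x\ne y$ both lie on $\p\Om$, then $x\in\Gamma$ and we can take $h(x)=1$, $h(y)=0$. This proves (i).

At $x\in\Gamma$ the tangential gradient of $v_{f,h}$ is arbitrary. If $h\ge0$ is nonzero and vanishes near $x$, then $\nabla v_{f,h}(x)$ is a nonzero normal vector by Hopf's lemma. This proves (ii).
\end{proof}

\begin{lem}\label{smooth_gauge}
The map $(f,x)\mapsto\phi_f(x)$ is smooth on $\cN\times(\Om\cup\Gamma)$. Moreover $D\phi_f=I$ on $\Gamma$ and $\det D\phi_f>0$.
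\end{lem}

\begin{proof}
Let $f$ vary in a finite dimensional family, and let $(f_j,x_j)\to(f,x)$ with $x\in\Om\cup\Gamma$. By \eqref{solutions}, any limit point $y\in\ol\Om$ of $\phi_{f_j}(x_j)$ satisfies
\[
\tilde v_{f,h}(y)=v_{f,h}(x)=\tilde v_{f,h}(\phi_f(x))\quad\text{for all }h.
\]
Since $\phi_f(x)\in\Om\cup\Gamma$, Lemma \ref{coordinates}(i) gives $y=\phi_f(x)$. So the map is continuous.

Choose $h_1,\dots,h_n$ so that the $\nabla\tilde v_{f,h_i}$ are independent at $\phi_f(x)$, and extend the solutions smoothly across $\p\Om$. By continuity, for $(f',x')$ near $(f,x)$ the point $y=\phi_{f'}(x')$ is the unique solution near $\phi_f(x)$ of
\[
\tilde v_{f',h_i}(y)=v_{f',h_i}(x'),\qquad i=1,\dots,n.
\]
It is smooth by the implicit function theorem.

On $\Gamma$, \eqref{gradients} and \eqref{solutions} give $\nabla v_{f,h}=D\phi_f^T\nabla v_{f,h}$ for all $h$. Hence $D\phi_f=I$ there by Lemma \ref{coordinates}(ii). The determinant is then positive because $\Om$ is connected.
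\end{proof}

\section{Second linearization}\label{sec_second}

In this section $n\ge3$, and we prove Theorem \ref{general_thm}(a). The dimension enters through the following observation.

\begin{lem}\label{algebra}
Let $\sigma$ be a real symmetric positive definite $n\times n$ matrix, $n\ge3$, and let $a,\xi\in\C^n$ with $\xi\ne0$. If $(a\cdot\xi)\sigma=a\otimes\sigma\xi+\sigma\xi\otimes a$, then $a=0$.
\end{lem}

\begin{proof}
The right side has rank at most two, so $a\cdot\xi=0$. Then $(a\cdot z)(\sigma\xi\cdot z)=0$ for all $z\in\C^n$, and $\sigma\xi\ne0$ gives $a=0$.
\end{proof}

\subsection{Showing that $\phi_f$ does not depend on $f$}

\begin{prop}\label{independent}
Let $\phi=\phi_0$ and $\psi=u_0-\tilde u_0\circ\phi$. Then $\phi_f=\phi$ and $u_f=\tilde u_f\circ\phi+\psi$ in $\Om$ for all $f\in\cN$.
\end{prop}

\begin{proof}
Fix $f\in\cN$, write $v_h=v_{f,h}$ and $M=D\phi_f$, and define the vector fields
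\[
X_h=M^{-1}\p_t\phi_{f+th}|_{t=0},\qquad h\in C_c^\infty(\Gamma).
\]
Let $w_{h,h'}=\p_t\p_{t'}u_{f+th+t'h'}|_{t=t'=0}$ be the second linearization. Differentiating the identity $v_{f+th,h'}=\tilde v_{f+th,h'}\circ\phi_{f+th}$ at $t=0$ gives
\[
w_{h,h'}-\tilde w_{h,h'}\circ\phi_f=X_h\cdot\nabla v_{h'}.
\]
The left side is symmetric in $h$ and $h'$, so
\begin{equation}\label{symmetry}
X_h\cdot\nabla v_{h'}=X_{h'}\cdot\nabla v_h.
\end{equation}

Fix $x_0\in\Om$. Choose $h_1,\dots,h_n$ so that the $\nabla v_{h_i}$ form a frame near $x_0$, and let $E_1,\dots,E_n$ be the dual frame. By \eqref{symmetry} we have, near $x_0$ and for every $h$,
\[
X_h=T\nabla v_h,\qquad\text{where }T=\sum_iE_i\otimes X_{h_i}.
\]
The matrix field $T$ is smooth and does not depend on $h$. We claim that $T(x_0)=0$.

Let $\sigma=A_f(x_0)$ and let $S$ be real symmetric with $\tr(\sigma S)=0$. By Lemma \ref{jets} there is $h$ with $\nabla v_h(x_0)=0$ and $\nabla^2v_h(x_0)=S$. At $x_0$ we then have $X_h=0$ and $DX_h=TS$. By \eqref{solutions}, also $(\nabla\tilde v_{f,h})(\phi_f(x_0))=0$. Consequently, at $x=x_0$ and $t=0$,
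\begin{gather*}
\p_tA_{f+th}=0,\qquad\p_t(\tilde A_{f+th}\circ\phi_{f+th})=0,\\
\p_tD\phi_{f+th}=MTS,\qquad\p_t\det D\phi_{f+th}=\tr(TS)\det M.
\end{gather*}
We differentiate \eqref{gauge} and cancel the outer factors $M$ and $M^T$. The result is
\begin{equation}\label{T_equation}
\tr(TS)\,\sigma=TS\sigma+\sigma ST^T.
\end{equation}
By linearity, \eqref{T_equation} holds for complex symmetric $S$ with $\tr(\sigma S)=0$ as well. Take $S=\xi\otimes\xi$, where $0\ne\xi\in\C^n$ and $\xi\cdot\sigma\xi=0$. Lemma \ref{algebra} with $a=T\xi$ gives $T\xi=0$. Such vectors include $\sigma^{-1/2}(e_j\pm ie_l)$ for $j\ne l$, and these span $\C^n$. So $T(x_0)=0$.

Thus $X_h=0$ in $\Om$ for all $f$ and $h$. Since $\cN$ is convex, $\phi_f=\phi$. Now \eqref{solutions} says that the derivative of $u_f-\tilde u_f\circ\phi$ with respect to $f$ vanishes.
\end{proof}

\subsection{A system with constant coefficients}

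Write $M=D\phi$ and $J=\det M$. Fix $j\in\{1,\dots,n\}$ and define on $\Om\cup\Gamma$
\[
Z=M^{-1}e_j,\qquad\eta=Z-e_j,\qquad\zeta=Z\cdot\nabla\psi.
\]

\begin{lem}\label{system_lemma}
The functions $\eta$ and $\zeta$ vanish on $\Gamma$. For every $p\in\R^n$ they satisfy in $\Om$
\begin{equation}\label{system}
(\nabla\cdot\eta)A(p)-D\eta\,A(p)-A(p)D\eta^T+\big((\nabla\zeta-D\eta^Tp)\cdot\nabla_p\big)A(p)=0.
\end{equation}
\end{lem}

\begin{proof}
On $\Gamma$ we have $M=I$, and hence $\nabla\psi=\nabla u_0-\nabla\tilde u_0=0$. This gives the first claim.

For $x\in\Om$ and $P\in\R^n$ put
\[
p(x,P)=M(x)^TP+\nabla\psi(x),\qquad Q(x,P)=L(p(x,P))-J(x)L(P).
\]
The Hessian of $Q$ in $P$ is $MA(p)M^T-JA(P)$. If $P=(\nabla\tilde u_f)(\phi(x))$, then $p=\nabla u_f(x)$ by Proposition \ref{independent}, and the Hessian vanishes by \eqref{gauge}. For fixed $x$ these values of $P$ contain a nonempty open set, by Lemma \ref{coordinates}(ii) and the inverse function theorem. Since $L$ is analytic, $Q(x,\cdot)$ is affine on $\R^n$.

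It follows that $Z\cdot\nabla_xQ$ is affine in $P$ too. For fixed $P$ the field $p(\cdot,P)$ is a gradient, and $Z\cdot p=P_j+\zeta$. Therefore
\[
(Z\cdot\nabla_x)p=\nabla_x(Z\cdot p)-DZ^Tp=\nabla\zeta-D\eta^Tp.
\]
The Piola identity $\nabla\cdot(JZ)=0$ gives $-Z\cdot\nabla J=J\,\nabla\cdot\eta$. Together these yield
\[
Z\cdot\nabla_xQ+(\nabla\cdot\eta)Q=F(p)\cdot(\nabla\zeta-D\eta^Tp)+(\nabla\cdot\eta)L(p).
\]
The left side is affine in $P$, and $P\mapsto p$ is an affine bijection. So the right side is affine in $p$. Its Hessian in $p$ is the left side of \eqref{system}.
\end{proof}

We regard \eqref{system} as a family of scalar equations for $(\eta,\zeta)$, indexed by $p$ and the matrix entry. Each is linear, has constant real coefficients, and contains only first derivatives.

\begin{lem}\label{analytic}
If $(\eta,\zeta)$ is a distributional solution of \eqref{system} on an open subset of $\R^n$, then $\eta$ is real analytic there.
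\end{lem}

\begin{proof}
We first show that for each $\xi\in\R^n\setminus\{0\}$ there is a real homogeneous polynomial $R_\xi$ of positive degree with $R_\xi(\xi)\ne0$ and $R_\xi(\p)\eta=0$. The symbol of \eqref{system} at $\xi$, applied to $(a,b)\in\R^n\times\R$, is
\begin{equation}\label{symbol}
(a\cdot\xi)A(p)-a\otimes A(p)\xi-A(p)\xi\otimes a+(b-a\cdot p)(\xi\cdot\nabla_p)A(p).
\end{equation}

Let $\xi\notin V$, and suppose that \eqref{symbol} vanishes for all $p$. If $a\ne0$, we can choose $p$ with $a\cdot p=b$, which contradicts Lemma \ref{algebra}. So $a=0$, and then $b=0$ because $\xi\notin V$. Hence some $n+1$ of the scalar equations form a square system whose symbol is invertible at $\xi$. Let $R_\xi$ be the determinant of its symbol. Applying the adjugate matrix to the system gives $R_\xi(\p)\eta=0$.

Let $\xi\in V$. The third derivatives of $L$ are symmetric, so $((q\cdot\nabla_p)A)\xi=((\xi\cdot\nabla_p)A)q=0$ for every $q$. Apply the matrix \eqref{system} at $p=0$ to the vector $\xi$. With $\sigma=A(0)$ we get
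\[
(\nabla\cdot\eta)\sigma\xi-D\eta\,\sigma\xi-\sigma D\eta^T\xi=0.
\]
This is a square system for $\eta$ alone. Its symbol at $\xi$ is $a\mapsto-(\xi\cdot\sigma\xi)a$, which is invertible. Again we let $R_\xi$ be the determinant of the symbol.

By compactness, finitely many of the $R_\xi$ have no common zero on the unit sphere. Raise them to even powers of a common degree and add. This gives an elliptic operator with constant coefficients that annihilates $\eta$. Solutions of such equations are real analytic \cite[Theorem 8.6.1]{Hor90}.
\end{proof}

\subsection{Showing that $\phi$ is the identity}

\begin{proof}[Proof of Theorem \ref{general_thm}(a)]
Assume \eqref{data}. Take a small ball $B$ centered on $\Gamma$ with $B\cap\p\Om\subset\Gamma$, and extend $(\eta,\zeta)$ by zero to $\Om\cup B$. Since $(\eta,\zeta)$ vanishes on $\Gamma$, the extension is locally Lipschitz and solves \eqref{system} in the sense of distributions. By Lemma \ref{analytic}, $\eta$ is analytic on the connected set $\Om\cup B$. It vanishes on $B\setminus\ol\Om$, so $\eta=0$.

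As $j$ was arbitrary, $D\phi=I$. Hence $\phi=\Id$ and $\psi=u_0-\tilde u_0$. Now $\zeta=\p_j\psi$, and \eqref{system} reduces to $\p_j\nabla\psi\in V$. The component of $\nabla\psi$ orthogonal to $V$ is therefore constant. It is zero because $\nabla\psi=0$ on $\Gamma$.

Conversely, let $\psi$ be as in the theorem. For $q\in V$ the vector $A(p)q$ does not depend on $p$, so $F(p+q)=F(p)+A(0)q$. Thus for every smooth $u$,
\[
\nabla\cdot F(\nabla u+\nabla\psi)-\nabla\cdot F(\nabla u)=\nabla\cdot(A(0)\nabla\psi).
\]
Taking $u=\tilde u_0$ shows that the right side is $H-\tilde H$. Taking $u=\tilde u_f$ and using uniqueness gives $u_f=\tilde u_f+\psi$, and \eqref{data} follows.
\end{proof}

\section{Canonical transformations in the plane}\label{sec_plane}

In this section $n=2$, and we prove Theorem \ref{general_thm}(b). Put $\gamma(p)=\det A(p)$. When we take determinants in \eqref{gauge}, the Jacobians cancel and leave
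\begin{equation}\label{determinant}
\gamma(\nabla u_f(x))=\gamma\big((\nabla\tilde u_f)(\phi_f(x))\big).
\end{equation}
Let $K\subset\ol\Om$ be the closure of
\[
\{x\in\Om:u_f(x)\ne\tilde u_f(x)\text{ for some }f\in\cN\}.
\]
We have to show that $K$ is empty. On $\Om\setminus K$ we have $v_{f,h}=\tilde v_{f,h}$, so $\phi_f=\Id$ there by \eqref{solutions} and Lemma \ref{coordinates}(i). Together with \eqref{gradients} this gives
\begin{equation}\label{known_set}
\phi_f(x)=x\ \text{ and }\ \nabla u_f(x)=\nabla\tilde u_f(x)\quad\text{for }x\in\Gamma\cup(\Om\setminus K),\ f\in\cN.
\end{equation}

\subsection{The transformation}

Fix $x_0\in\Om\cup\Gamma$ and let $p_0=\nabla u_0(x_0)$. Choose $h_1,h_2\in C_c^\infty(\Gamma)$ so that $\nabla v_{0,h_1}(x_0)$ and $\nabla v_{0,h_2}(x_0)$ are independent. For small $t\in\R^2$, a subscript $t$ stands for $f=t_1h_1+t_2h_2$. By the implicit function theorem there is $r>0$ such that $B_r(x_0)\cap\p\Om\subset\Gamma$ and such that, for $(x,p)$ in
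\[
\mathcal O=(B_r(x_0)\cap\ol\Om)\times B_r(p_0),
\]
the equation $\nabla u_t(x)=p$ has a unique small solution $t=t(x,p)$. This solution is smooth, and $(x,t)$ are coordinates on $\mathcal O$. Define a smooth map $\chi=(\Phi,P)$ on $\mathcal O$ by
\[
\Phi(x,p)=\phi_t(x),\qquad P(x,p)=(\nabla\tilde u_t)(\phi_t(x)),\qquad t=t(x,p).
\]

\begin{lem}\label{transport}
Suppose that a segment $s\mapsto(x+s\nabla\gamma(p),p)$ lies in $\mathcal O$. If $\chi$ fixes one point of the segment, then it fixes all of them.
\end{lem}

\begin{proof}
Let $d$ be the exterior derivative on $\mathcal O$. In the coordinates $(x,t)$ the chain rule gives
\begin{align*}
p\cdot dx&=d\big(u_t(x)\big)-\sum_{i}v_{t,h_i}(x)\,dt_i,\\
P\cdot d\Phi&=d\big(\tilde u_t(\phi_t(x))\big)-\sum_{i}\tilde v_{t,h_i}(\phi_t(x))\,dt_i.
\end{align*}
The two sums are equal by \eqref{solutions}, so $P\cdot d\Phi-p\cdot dx$ is exact. Hence $\chi$ preserves the symplectic form $\sum_idp_i\wedge dx_i$. By \eqref{determinant} it also preserves the function $(x,p)\mapsto\gamma(p)$. It therefore preserves the Hamiltonian vector field of this function, which is $\nabla\gamma(p)\cdot\p_x$. Along the segment this means that
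\[
\frac{d\Phi}{ds}=\nabla\gamma(P),\qquad\frac{dP}{ds}=0.
\]
If $(\Phi,P)=(x+s\nabla\gamma(p),p)$ for one $s$, these equations give the same identity for all $s$.
\end{proof}

\subsection{Continuation from $\Gamma$}

\begin{prop}\label{continuation}
Let $x_0\in\Om\cup\Gamma$ lie on the boundary of an open disc $D\subset\R^2\setminus K$, and let $\xi$ be the normal of $\p D$ at $x_0$. If $\xi\notin W$, then $x_0\notin K$.
\end{prop}

\begin{proof}
Construct $\chi$ at $x_0$ as above. The analytic function $\xi\cdot\nabla\gamma$ is not identically zero, so it is nonzero at some $p_*\in B_r(p_0)$. Put $t_*=t(x_0,p_*)$. Since $\nabla\gamma(p_*)$ is transversal to $\p D$ at $x_0$, there is $s_*\in\R$ with
\[
x_0+s_*\nabla\gamma(p_*)\in D\cap B_r(x_0).
\]
By continuity we can choose a disc $U\subset B_r(x_0)$ centered at $x_0$, with $U\cap\Om$ connected, so that the following holds. If $x\in U\cap\Om$ and $p=\nabla u_{t_*}(x)$, then
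\[
(x,p)\in\mathcal O,\qquad t(x,p)=t_*,\qquad x':=x+s_*\nabla\gamma(p)\in D\cap B_r(x_0).
\]

Take such an $x$. Let $y$ be the first point of $\p\Om$ on the segment from $x$ to $x'$, and let $y=x'$ if there is none. In the first case $y\in\Gamma$, and in the second $y\in\Om\setminus K$. In both cases $\chi(y,p)=(y,p)$ by \eqref{known_set}. The segment from $(x,p)$ to $(y,p)$ lies in $\mathcal O$, so $\chi(x,p)=(x,p)$ by Lemma \ref{transport}. This says that $\phi_{t_*}(x)=x$ and $\nabla\tilde u_{t_*}(x)=\nabla u_{t_*}(x)$.

Substituting in \eqref{general}, we get $H=\tilde H$ in $U\cap\Om$. Now let $f\in\cN$ be arbitrary. Then $w=u_f-\tilde u_f$ solves an equation of the form \eqref{difference} in $U\cap\Om$. If $x_0\in\Om$, then $w$ vanishes on the nonempty open set $U\cap\Om\cap D$. If $x_0\in\Gamma$, then $w$ has zero Cauchy data on $U\cap\Gamma$. By unique continuation $w=0$ in $U\cap\Om$. Since $U$ does not depend on $f$, we conclude that $x_0\notin K$.
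\end{proof}

\begin{proof}[Proof of Theorem \ref{general_thm}(b)]
Clearly $\psi=0$ implies \eqref{data}. Assume \eqref{data} and suppose that $K\ne\emptyset$.

Let $W=\{0\}$. Each point of $\Gamma$ has an exterior tangent disc, so $K\cap\Gamma=\emptyset$ by Proposition \ref{continuation}. Thus both $\Om\setminus K$ and $\Om\cap K$ are nonempty. As $\Om$ is connected, there is $x_1\in\Om\cap\p K$. Choose $y\notin K$ with $2\abs{y-x_1}<\operatorname{dist}(x_1,\p\Om)$, and let $x_0$ be a point of $K$ nearest to $y$. Then $x_0\in\Om$, and the disc with center $y$ and radius $\abs{y-x_0}$ contradicts Proposition \ref{continuation}.

Let $\Gamma=\p\Om$ and let $L$ be nonquadratic. J\"orgens' theorem \cite{Jor54} states that a smooth function on $\R^2$ whose Hessian determinant is a positive constant is a quadratic polynomial. So there is $\xi\notin W$. Let $x_0$ maximize $\xi\cdot x$ on $K$. A disc in the half-plane $\{\xi\cdot x>\xi\cdot x_0\}$ that is tangent to its edge at $x_0$ contradicts Proposition \ref{continuation}.

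In both cases $K=\emptyset$, and so $u_0=\tilde u_0$.
\end{proof}

\section{Proving that $H=\tilde H$}\label{sec_conclusion}

\begin{proof}[Proof of Theorem \ref{main_thm}]
For $L(p)=(1+\abs p^2)^{1/2}$ we have
\[
A(p)=\frac1{(1+\abs p^2)^{1/2}}\left(I-\frac{p\otimes p}{1+\abs p^2}\right),\qquad\det A(p)=(1+\abs p^2)^{-(n+2)/2}.
\]
Hence $V=W=\{0\}$. Theorem \ref{general_thm} gives $u_0=\tilde u_0$, and then $H=\tilde H$ by \eqref{PMC}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
If $L$ is quadratic, take $\tilde u_0=u_0-\psi$ with $0\ne\psi\in C_c^\infty(\Om)$. Then \eqref{data} holds, but $H-\tilde H=\nabla\cdot(A(0)\nabla\psi)\ne0$.

Let $L$ be nonquadratic. Then $V\ne\R^n$, and for $n=2$ also $W\ne\R^2$ by J\"orgens' theorem. In case (iii), choose a unit vector $e\perp V$. Theorem \ref{general_thm}(a) gives $e\cdot\nabla\psi=0$. Since $\psi=0$ on $\p\Om$, we get $\psi=0$. Case (i) follows from (iii) if $n\ge3$, and from Theorem \ref{general_thm}(b) if $n=2$. In case (ii) the subspaces $V$ and $W$ are invariant under rotations. So $V=\{0\}$, and $W=\{0\}$ if $n=2$, and Theorem \ref{general_thm} applies.
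\end{proof}

\begin{rmk}
In (iii) the condition on $\p\Om\setminus\Gamma$ cannot be dropped. Let $L(p)=p_1^2/2+(1+\abs{p'}^2)^{1/2}$, where $p=(p_1,p')$. Adding to all solutions a function $\psi(x_1)$ that vanishes near $\Gamma$ preserves the data and changes the source by $\psi''(x_1)$.
\end{rmk}

\section{Large boundary values}\label{sec_large}

We now prove Theorem \ref{small_thm} and assume its hypotheses. From the previous sections we use only Proposition \ref{well_posed}. Here $F(p)=p(1+\abs p^2)^{-1/2}$. Fix $R$ with $\ol\Om\subset B_R=B_R(0)$, and put
\[
G=H-\tilde H,\qquad\eps=\norm H_{C^k(\ol\Om)},\qquad m=n+2,\qquad l=2m+2n+3.
\]
Constants $C$ depend only on $\Om$. First we deform each family of parallel hyperplanes into a family of hypersurfaces of $\R^n$ with mean curvature $H$.

\begin{lem}\label{foliation}
If $k=k(n)$ is large and $\eps$ is small, there is $\rho\in C^\infty(\ol B_{2R}\times S^{n-1})$ with
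\[
\norm{\rho(x,\omega)-x\cdot\omega}_{C^l}\le C\eps\qquad\text{and}\qquad\nabla_x\cdot\frac{\nabla_x\rho}{\abs{\nabla_x\rho}}=H\ \text{ in }\Om.
\]
\end{lem}

\begin{proof}
Extend $H$ to a function in $C_c^\infty(B_R)$ with $C^k$ norm at most $C\eps$. For an orthogonal matrix $O$ and $\abs s\le3R$, consider on the ball $\{\abs y<3R\}\subset\R^{n-1}$ the problem
\[
-\nabla_y\cdot\frac{\nabla_yw}{(1+\abs{\nabla_yw}^2)^{1/2}}=H\big(O(y,s+w(y))\big),\qquad w=0\text{ for }\abs y=3R.
\]
For large $k$, the difference of the two sides is a $C^{l+1}$ function of $w\in C^{l+2,\alpha}$, $H\in C^k$ and $(s,O)$, with values in $C^{l,\alpha}$. It vanishes at $(w,H)=(0,0)$, where its derivative in $w$ is $-\Delta$. The implicit function theorem gives a unique small solution, uniformly in the compact set of parameters $(s,O)$. This solution is zero for $H=0$, so its $C^l$ norm in $(y,s,O)$ is at most $C\eps$. It is smooth because $H$ is.

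By uniqueness, the hypersurface $\{O(y,s+w(y))\}$ depends on $O$ only through $\omega=Oe_n$. For fixed $\omega$ and small $\eps$, these hypersurfaces foliate a neighborhood of $\ol B_{2R}$. Let $\rho(x,\omega)$ be the parameter $s$ of the leaf through $x$. The estimate for $\rho$ follows from that for $w$. In the rotated coordinates, the unit field $\nabla_x\rho/\abs{\nabla_x\rho}$ is the upward normal of the leaves. Its divergence is thus the left side of the equation for $w$.
\end{proof}

\begin{lem}\label{one_sided}
For every $\omega\in S^{n-1}$ and every smooth nondecreasing $\beta:\R\to\R$,
\[
\int_\Om G(x)\,\beta(\rho(x,\omega))\,dx\le0.
\]
\end{lem}

\begin{proof}
The solution $u_f$ exists for every $f\in C^\infty(\p\Om)$. Among functions with its boundary value, it minimizes the convex functional
\[
\mathcal J_H(u)=\int_\Om(1+\abs{\nabla u}^2)^{1/2}+Hu\,dx.
\]
Put $\mathcal E_H(f)=\mathcal J_H(u_f)$. The function $t\mapsto\mathcal E_H(tf)$ is real analytic on $\R$, and integration by parts gives
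\[
\frac d{dt}\mathcal E_H(tf)=\int_{\p\Om}f\,\nu\cdot F(\nabla u_{tf})\,dS.
\]
By \eqref{data}, this derivative is the same for $H$ and $\tilde H$ when $t$ is small, and hence for all $t$. So $\mathcal E_H(f)-\mathcal E_{\tilde H}(f)=c$ for a constant $c$ independent of $f$.

Let $w=\beta(\rho(\cdot,\omega))$, $f=(w-u_0)|_{\p\Om}$ and $N=\nabla_x\rho/\abs{\nabla_x\rho}$. Since $\nabla\cdot N=H$, every smooth $u$ that equals $w$ on $\p\Om$ satisfies
\[
\mathcal J_H(u)=\int_\Om\big((1+\abs{\nabla u}^2)^{1/2}-N\cdot\nabla u\big)\,dx+\int_{\p\Om}w\,N\cdot\nu\,dS.
\]
The first integrand is nonnegative. For $u=w$ it is at most $1$, because $N\cdot\nabla w=\abs{\nabla w}$. Thus $\mathcal J_H(w)\le\mathcal E_H(f)+\abs\Om$. Since also $\mathcal J_{\tilde H}(w)\ge\mathcal E_{\tilde H}(f)$, we obtain
\[
\int_\Om Gw\,dx=\mathcal J_H(w)-\mathcal J_{\tilde H}(w)\le c+\abs\Om.
\]
Replace $\beta$ by $t\beta$ and let $t\to\infty$.
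\end{proof}

Next we perturb the Fourier inversion formula. Put $\Psi(x,\xi)=\abs\xi\,\rho(x,\xi/\abs\xi)$. For $\varphi\in C_c^\infty(B_R)$ define
\[
\mathcal F\varphi(\xi)=\int e^{-i\Psi(y,\xi)}\varphi(y)\,dy,\qquad\mathcal Q\varphi(x)=(2\pi)^{-n}\int e^{i\Psi(x,\xi)}\mathcal F\varphi(\xi)\,d\xi.
\]

\begin{lem}\label{inversion}
If $\eps$ is small, then
\[
\abs{\mathcal F\varphi(\xi)}\le C(1+\abs\xi)^{-m}\norm\varphi_{W^{m,2}}\quad\text{and}\quad\norm{\mathcal Q\varphi-\varphi}_{W^{m,2}(\Om)}\le C\eps\norm\varphi_{W^{m,2}}.
\]
\end{lem}

\begin{proof}
Since $\abs{\nabla_y\Psi}\ge\abs\xi/2$, the first bound follows from $m$ integrations by parts. For the second we use Kuranishi's change of variables. For $x,y\in B_{2R}$,
\[
\Psi(x,\xi)-\Psi(y,\xi)=(x-y)\cdot\theta,\qquad\theta=\int_0^1(\nabla_x\Psi)(y+s(x-y),\xi)\,ds.
\]
The map $\xi\mapsto\theta$ is homogeneous of degree one with derivative $I+O(\eps)$, so it is a diffeomorphism of $\R^n\setminus\{0\}$. Choose $\kappa\in C_c^\infty(B_{2R})$ equal to $1$ on $B_R$. Changing variables in the oscillatory integral gives, for $x\in\Om$,
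\[
\mathcal Q\varphi(x)-\varphi(x)=(2\pi)^{-n}\iint e^{i(x-y)\cdot\theta}b(x,y,\theta)\varphi(y)\,dy\,d\theta,
\]
where $b=\kappa(x)\kappa(y)(\det(\p\xi/\p\theta)-1)$. The amplitude $b$ is homogeneous of degree zero in $\theta$, and its derivatives in $(x,y)$ of order at most $l-2$ are bounded by $C\eps$.

Expand $b$ in a Fourier series on a cube containing $B_{2R}\times B_{2R}$:
\[
b=\sum_{j,j'}e^{ij\cdot x}b_{jj'}(\theta)e^{ij'\cdot y},\qquad\sup_\theta\abs{b_{jj'}(\theta)}\le C\eps(1+\abs j+\abs{j'})^{2-l}.
\]
Each term gives a bounded Fourier multiplier composed with two multiplications by exponentials. Its norm on $W^{m,2}(\R^n)$ is at most $C\eps(1+\abs j+\abs{j'})^{2m+2-l}$. The sum over the $2n$-dimensional lattice converges, because $2m+2-l=-2n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small_thm}]
Let $\norm G_*<\infty$ be the norm of the functional $\varphi\mapsto\int_\Om G\varphi\,dx$ on $W^{m,2}(\Om)$, and put
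\[
\lambda(\omega)=-\int_\Om G(x)\rho(x,\omega)\,dx.
\]
Lemma \ref{one_sided} gives $\lambda\ge0$. Since $x\cdot\omega$ has mean zero over the sphere, Lemma \ref{foliation} gives
\begin{equation}\label{average}
\int_{S^{n-1}}\lambda\,d\omega=-\int_\Om G(x)\int_{S^{n-1}}\big(\rho(x,\omega)-x\cdot\omega\big)\,d\omega\,dx\le C\eps\norm G_*.
\end{equation}

For $\tau>0$ and $\vartheta\in\R$, the function $\beta(s)=\tau s+\cos(\tau s+\vartheta)$ is nondecreasing. So $\int_\Om G\cos(\tau\rho+\vartheta)\,dx\le\tau\lambda(\omega)$ by Lemma \ref{one_sided}. Maximizing over $\vartheta$ yields
\[
\left|\int_\Om G(x)e^{i\Psi(x,\xi)}\,dx\right|\le\abs\xi\,\lambda(\xi/\abs\xi).
\]

Let $\varphi\in C^\infty(\ol\Om)$ with $\norm\varphi_{W^{m,2}(\Om)}\le1$. Extend it to a function in $C_c^\infty(B_R)$ with $W^{m,2}$ norm at most $C$. Using Lemma \ref{inversion}, polar coordinates, $m=n+2$ and \eqref{average}, we get
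\begin{align*}
\left|\int_\Om G\varphi\,dx\right|&\le\left|\int_\Om G\,\mathcal Q\varphi\,dx\right|+C\eps\norm G_*\\
&\le C\int_{\R^n}\frac{\abs\xi\,\lambda(\xi/\abs\xi)}{(1+\abs\xi)^m}\,d\xi+C\eps\norm G_*\le C\eps\norm G_*.
\end{align*}
Hence $\norm G_*\le C\eps\norm G_*$. If $\eps_0$ is so small that $C\eps_0<1$, then $G=0$.
\end{proof}

\end{document}
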